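\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Uscr}{\mathcal U}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\icl}{icl}
\DeclareMathOperator{\Cb}{Cb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Baldwin and Paolini proved that for every $k\geq 3$ there are $2^{\aleph_0}$ strongly minimal theories of Steiner $k$-systems, each a counterexample to Zilber's trichotomy conjecture. We give a short proof. In place of their rank function on linear spaces we use the ordinary predimension of a $k$-uniform hypergraph, and we forbid configurations that need not be induced. The counting behind the construction then reduces to one evaluation of the predimension in an explicit finite hypergraph, and no generic model has to be built.
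\end{abstract}

\title{Strongly Minimal Steiner Systems by Counting Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Zilber's trichotomy conjecture predicted that a strongly minimal set which is not locally modular interprets an infinite field. Hrushovski \cite{Hru} constructed counterexamples, among them Steiner triple systems. Baldwin and Paolini \cite[Theorem~2.7(2) and Conclusion~6.3]{BP} found counterexamples among Steiner systems of every line length. We give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $3\leq k<\omega$ and let $\tau$ consist of one ternary relation symbol. There are complete $\tau$-theories $T_\mu$, indexed by integer valued functions $\mu$, with the following properties.
\begin{itemize}
\item Each $T_\mu$ is strongly minimal and model complete, and its models are infinite Steiner $k$-systems \textup{(Theorem~\ref{sm})}.
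\item There are $2^{\aleph_0}$ distinct theories $T_\mu$ \textup{(Corollary~\ref{many})}.
\item The $\acl$-pregeometry of $T_\mu$ is flat, non-trivial and not locally modular. Each $T_\mu$ has weak elimination of imaginaries, is CM-trivial, and interprets no infinite group \textup{(Conclusion~\ref{geometry})}.
\end{itemize}
\end{theorem}

In \cite{BP} a line grows one point at a time. This calls for the rank function of \cite{Pao}, for an amalgam in which lines merge, and for an analysis of primitive extensions whose base need not be unique. Three changes shorten the argument.

First, we add a whole line at once and give it weight $k-2$. The predimension is then the usual one for hypergraphs, and a free amalgam is a union.

Second, we forbid too many copies of a good pair whether or not they are induced, and we ignore the structure on the base. In the usual proofs one sorts the copies according to how they meet the two sides of an amalgam, and estimates each kind. Here it suffices to look at the forbidden hypergraph by itself, where the predimension of every subset is given by an exact formula (Lemma~\ref{flower}). This one lemma yields both the axioms and the required embeddings.

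Third, we do not construct a generic model or count realizations of types. Models exist because existentially closed structures do. Strong minimality holds because a new point of an elementary extension is visibly unconstrained (Lemma~\ref{newpoint}). A single family of examples then gives both the number of theories and weak elimination of imaginaries, with no constants named.

The method remains Hrushovski's, and for $k=3$ so does the predimension; weighted predimensions are standard \cite{BS}. The closest earlier proofs are \cite{BP} and Ziegler's exposition \cite{Zie} of \cite{Hru}. Lemma~\ref{flower} is a version of \cite[Lemma~5.1]{Zie}, and Lemma~\ref{embed} takes the place of Hrushovski's algebraic amalgamation lemma. Axiomatizing the structures that admit no further primitive extension is the approach of Holland \cite{Hol}, which \cite{BP} also follows. Andrews and Mermelstein \cite{AM} count copies while disregarding part of their structure. Evans \cite{EvSt} used Hrushovski's method to build Steiner systems for a different purpose. The calculation in Example~\ref{Zn} uses the orientations of \cite{EvOr}, and the proof of flatness is that of \cite[Lemma~15]{Hru}.

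Section~\ref{spaces} translates between lines and blocks. Sections~\ref{context} and~\ref{pairs} contain the combinatorics, and Section~\ref{class} constructs the theories. Section~\ref{further} determines their geometry and compares them with those of \cite{BP}. Apart from basic model theory and stability theory, we quote only Lindstr\"om's test and the three general results in Fact~\ref{general}.

\section{Linear Spaces and Hypergraphs}\label{spaces}

Fix $k\geq 3$. We write $AB$ for $A\cup B$ and $Aa$ for $A\cup\{a\}$.

\begin{definition}
A \emph{hypergraph} is a set of points with a family of $k$-element subsets, its \emph{blocks}. We regard it as a structure with one $k$-ary relation $H$. It is \emph{linear} if distinct blocks share at most one point. It is a \emph{Steiner $k$-system} if, moreover, any two points lie in a block.

A subset of a hypergraph $M$ carries all the blocks it contains. A \emph{configuration} in $M$ is a subset together with \emph{some} of the blocks it contains. A \emph{copy} of $F$ in $M$ is a configuration isomorphic to $F$.
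\end{definition}

\begin{remark}[The vocabulary $\tau$]\label{translate}
In a Steiner $k$-system, let $R(x,y,z)$ say that $x,y,z$ are distinct points of a block. This is the presentation in the vocabulary $\tau=\{R\}$ used in \cite{BP}. As two points lie in only one block, $H(x_1,\dots,x_k)$ holds exactly when all triples from $x_1,\dots,x_k$ satisfy $R$. So $R$ and $H$ are interdefinable without parameters, and $H$ is quantifier-free definable from $R$. In particular every $R$-embedding is an $H$-embedding. It therefore suffices to prove Theorem~\ref{main} for $H$.
\end{remark}

\section{The Predimension}\label{context}

\begin{definition}
Let $M$ be a hypergraph, $A\subseteq M$, and $Y\subseteq M-A$ finite. Put
$$\delta(Y/A)=|Y|-(k-2)\cdot|\{\text{blocks contained in } AY \text{ that meet } Y\}|,$$
allowing the value $-\infty$, and put $\delta(Y)=\delta(Y/\emptyset)$. A subscript names the hypergraph when necessary.
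\begin{enumerate}[(1)]
\item $A$ is \emph{strong} in $M$, written $A\leq M$, if $\delta(Y/A)\geq 0$ for all such $Y$.
\item A point $a\in M-A$ is \emph{free} over $A$ if $\delta(a/A)=1$ and $Aa\leq M$. The first condition says that $a$ lies on no block of $Aa$.
\end{enumerate}
\end{definition}

For finite $A$, both notions are expressed by sets of universal formulas. We use two immediate properties without comment. For disjoint $A,Y,Z$,
$$\delta(YZ/A)=\delta(Y/A)+\delta(Z/AY).$$
Also, $\delta(Y/A)$ does not decrease when blocks, or points of $A$, are deleted.

\begin{lemma}\label{strong}
Let $A\leq M$.
\begin{enumerate}[(1)]
\item If $F$ is a configuration in $M$, then $A\cap F\leq F$.
\item If $A_0\leq A$, then $A_0\leq M$.
\item If $\delta(Y/A)=0$, then $AY\leq M$.
\item If $\emptyset\leq M$, then each finite $X\subseteq M$ lies in a least strong subset $\icl(X)$. It is finite, and $\delta(\icl(X))=\min\{\delta(Y): X\subseteq Y\subseteq M,\ Y \text{ finite}\}$.
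\end{enumerate}
\end{lemma}

\begin{proof}
(1) For finite $Y\subseteq F-A$ we have $\delta_F(Y/A\cap F)\geq\delta_M(Y/A)\geq 0$.

(2) For finite $Y\subseteq M-A_0$ we have $\delta(Y/A_0)\geq\delta(Y\cap A/A_0)+\delta(Y-A/A)\geq 0$.

(3) We have $\delta(Z/AY)=\delta(YZ/A)\geq 0$.

(4) A finite $Y\supseteq X$ with $\delta(Y)$ least is strong. By (1) and (2), the intersection of two strong subsets is strong. So $\icl(X)$ exists and $\icl(X)\leq Y$, whence $\delta(\icl(X))\leq\delta(Y)$.
\end{proof}

\section{Good Pairs and Flowers}\label{pairs}

\begin{definition}
A \emph{good pair} $P=(B,C)$ is a finite linear hypergraph, partitioned into a \emph{base} $B$ and a non-empty \emph{petal} $C$, such that:
\begin{enumerate}[(1)]
\item every block meets $C$, and every point of $B$ lies on a block;
\item $\delta(C/B)=0$, and $\delta(Y/B)>0$ whenever $\emptyset\neq Y\subsetneq C$.
\end{enumerate}
The \emph{flower} $P^n$ is the union of $n$ copies of $P$ over $B$ with pairwise disjoint petals, and with no further blocks.
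\end{definition}

\begin{notation}
The good pair consisting of one block, with two of its points as base, is denoted by $\balpha$.

If $P=(B,C)$ is a good pair and $B$ is identified with a subset of a hypergraph $M$ disjoint from $C$, then $M\oplus P$ has the points and blocks of $M$ together with those of $P$. We say that $P$ has been \emph{attached} to $M$. Directly from the definitions, $M\leq M\oplus P$, and if $B\subseteq A\leq M$ then $A\oplus P\leq M\oplus P$.
\end{notation}

\begin{lemma}\label{good}
Let $P=(B,C)$ be a good pair.
\begin{enumerate}[(1)]
\item If $B'\subseteq B$, $\emptyset\neq Y\subseteq C$ and $(B',Y)\neq(B,C)$, then $\delta(Y/B')\geq 1$.
\item If $P\neq\balpha$, then each block has at most one point in $B$, and $P$ has at least two blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Y\neq C$, then $\delta(Y/B')\geq\delta(Y/B)\geq 1$. If $Y=C$, then deleting a point of $B$ destroys a block.

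(2) If a block $\ell$ has at least two points in $B$, then $\delta(\ell\cap C/B)\leq|\ell\cap C|-(k-2)\leq 0$. So $\ell\cap C=C$ and both inequalities are equalities, which means that $P=\balpha$. If $P$ has only one block, then $|C|=k-2$, so that block has at least two points in $B$.
\end{proof}

\begin{lemma}\label{steps}
Let $A\leq M$ with $M$ linear. Either $M$ has a strong subset of the form $A\oplus P$, or every point of $M-A$ is free over $A$.

Hence, if $M$ is finite, it is reached from $A$ by a chain of strong subsets in which each step attaches a good pair or adds a free point.
\end{lemma}

\begin{proof}
Suppose $\delta(C/A)=0$ for some finite non-empty $C$, and take $C$ minimal. Let $B$ consist of the points of $A$ on the blocks counted in $\delta(C/A)$. With these blocks, $P=(B,C)$ is a good pair, and $A\oplus P=AC\leq M$ by Lemma~\ref{strong}(3).

Otherwise $\delta(Y/A)\geq 1$ for all finite non-empty $Y$. Then each $a\in M-A$ satisfies $\delta(a/A)=1$ and $\delta(Z/Aa)=\delta(Za/A)-1\geq 0$ for all finite $Z\subseteq M-Aa$.
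\end{proof}

The construction rests on the next lemma.

\begin{lemma}\label{flower}
Let $P=(B,C)$ be a good pair, $n>|B|$, and $F$ a copy of $P^n$ in $M$. If $A\leq M$, then either $F\subseteq A$ or some petal of $F$ is disjoint from $A$.
\end{lemma}

\begin{proof}
We compute in $F$, with base $B$ and petals $C_1,\dots,C_n$. Put $X=A\cap F$ and $B'=X\cap B$. By Lemma~\ref{strong}(1) we have $X\leq F$, so $\delta(X)\leq\delta(F)=|B|$. Each block of $F$ meets exactly one petal, so
$$\delta(X)=|B'|+\sum_{i=1}^n\delta(X\cap C_i/B').$$
Suppose $X\neq F$ and $X$ meets every petal. We apply Lemma~\ref{good}(1). If $B'\neq B$, all $n$ summands are positive. If $B'=B$, one summand is positive and none is negative. Either way $\delta(X)>|B|$, a contradiction.
\end{proof}

\section{The Class $\bK_\mu$ and Its Theory}\label{class}

\begin{definition}
Let $\Uscr$ be the set of functions $\mu$ that assign an integer $\mu(P)\geq\max(3,|B|)$ to each isomorphism type of good pairs $P=(B,C)\neq\balpha$. Fix $\mu\in\Uscr$.
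\begin{enumerate}[(1)]
\item The \emph{forbidden flowers} are the $P^{\mu(P)+1}$ with $P\neq\balpha$.
\item $\bK_\mu$ is the class of linear hypergraphs $M$, finite or infinite, such that $\emptyset\leq M$ and $M$ contains no copy of a forbidden flower. It is a universal class.
\item $M\in\bK_\mu$ is \emph{full} if it is infinite and $M\oplus P\notin\bK_\mu$ for every good pair $P$, wherever it is attached.
\end{enumerate}
\end{definition}

\begin{lemma}\label{obstruct}
Let $M\in\bK_\mu$, and let $P=(B,C)$ be attached to $M$. Then $M\oplus P\notin\bK_\mu$ if and only if one of the following holds:
\begin{enumerate}[(A)]
\item $P=\balpha$, and $B$ lies in a block of $M$;
\item $M\oplus P$ contains a copy of a forbidden flower $Q^{\mu(Q)+1}$ with a petal inside $C$.
\end{enumerate}
In case \textup{(B)}, $P$ contains a copy of $Q$, and $P\neq\balpha$.
\end{lemma}

\begin{proof}
Each condition clearly excludes $M\oplus P$ from $\bK_\mu$. For the converse, note that $\emptyset\leq M\leq M\oplus P$. If $M\oplus P$ is not linear, then a block of $P$ and a block of $M$ share two points. These lie in $B$, so (A) holds by Lemma~\ref{good}(2). Otherwise $M\oplus P$ contains a forbidden flower. It is not contained in $M$, so Lemma~\ref{flower} gives (B).

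In case (B), the blocks meeting that petal are blocks of $P$, so $P$ contains a copy of $Q$. Since $Q$ has at least two blocks, $P\neq\balpha$.
\end{proof}

\begin{corollary}\label{axioms}
The full structures are the models of a consistent $\forall\exists$-theory $T_\mu$. They are Steiner $k$-systems.
\end{corollary}

\begin{proof}
For a given $P$, only finitely many $Q$ can occur in (B). For each of them, an existential formula about $B$ in $M$ says that $M\oplus P$ contains $Q^{\mu(Q)+1}$: take the disjunction over the ways of placing some points of the flower in $C$, and quantify over the rest. Condition (A) is also existential. This gives the axioms. Taking $P=\balpha$ shows that any two points of a full structure lie in a block.

For consistency, extend an infinite hypergraph with no blocks to an existentially closed $M\in\bK_\mu$. Given a good pair $P$ with base $B\subseteq M$, let $n$ be the largest number of copies of $P$ over $B$ in $M$ with disjoint petals. It is at most $\mu(P)$, or at most $1$ if $P=\balpha$. There are $n+1$ such copies in $M\oplus P$. As $M$ is existentially closed, $M\oplus P\notin\bK_\mu$.
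\end{proof}

The next two lemmas deal with the two kinds of step in Lemma~\ref{steps}.

\begin{lemma}\label{embed}
Let $A\leq M\models T_\mu$ and $A\oplus P\in\bK_\mu$. Then $A\oplus P$ is isomorphic over $A$ to a strong subset of $M$.
\end{lemma}

\begin{proof}
Write $P=(B,C)$. It suffices to find a copy $(B,C')$ of $P$ over $B$ in $M$ with $C'\cap A=\emptyset$. For then $0\leq\delta_M(C'/A)\leq\delta_P(C/B)=0$. So no further block of $AC'$ meets $C'$, and $AC'\leq M$ by Lemma~\ref{strong}(3). Since $M$ is full, one of the cases of Lemma~\ref{obstruct} holds.

\smallskip\noindent
\textbf{Case A.} Let $\ell$ be the block of $M$ through $B$. It is not contained in $A$, because $A\oplus P$ is linear. So $0\leq\delta(\ell-A/A)\leq|\ell-A|-(k-2)$. Thus $\ell\cap A=B$, and $\ell$ is the required copy.

\smallskip\noindent
\textbf{Case B.} Let $F$ be the forbidden flower, $B_0$ its base, and $C_1\subseteq C$ a petal. The set $A\oplus P$ is strong in $M\oplus P$ and does not contain $F$. By Lemma~\ref{flower}, $F$ has a petal $C_2\subseteq M-A$. Let $Q_i=(B_0,C_i)$, for $i=1,2$, be the corresponding good pairs.

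The blocks of $Q_1$ are blocks of $P$, and those of $Q_2$ are blocks of $M$. Each point of $B_0$ lies on a block of each, so $B_0\subseteq BC\cap M=B$. Now
$$\delta_P(C_1/B_0)\leq\delta_{Q_1}(C_1/B_0)=0.$$
By Lemma~\ref{good}(1), $B_0=B$ and $C_1=C$. Both $P$ and $Q_1$ have $|C|/(k-2)$ blocks, so $Q_1=P$. Hence $Q_2$ is the required copy.
\end{proof}

\begin{lemma}\label{newpoint}
Let $M\prec N$ be models of $T_\mu$. Every $b\in N-M$ is free over every finite $A\leq M$.
\end{lemma}

\begin{proof}
Finite strong subsets of $M$ remain strong in $N$, and each finite subset of $M$ lies in one of them. Hence $M\leq N$. Since $M$ is full, no subset of $N$ has the form $M\oplus P$. By Lemma~\ref{steps}, $b$ is free over $M$. As $b$ lies on no block of $Mb$ and $A\leq M$, we get $\delta(b/A)=1$ and $Ab\leq Mb\leq N$.
\end{proof}

\begin{corollary}\label{rich}
Let $M\models T_\mu$ be $\omega$-saturated. If $A\leq M$ and $A\leq A'\in\bK_\mu$ with $A'$ finite, then $A'$ is isomorphic over $A$ to a strong subset of $M$.
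\end{corollary}

\begin{proof}
By Lemma~\ref{steps} we may assume that $A'$ is obtained in one step. If the step attaches a good pair, apply Lemma~\ref{embed}. Otherwise we need a point of $M$ that is free over $A$. A proper elementary extension of $M$ has one by Lemma~\ref{newpoint}, so $M$ has one by saturation.
\end{proof}

\begin{theorem}\label{sm}
$T_\mu$ is a complete, strongly minimal, model complete theory of Steiner $k$-systems. If $A\leq M\models T_\mu$ is finite and $a\in M$, then $a\notin\acl(A)$ if and only if $a$ is free over $A$.
\end{theorem}

\begin{proof}
By Corollary~\ref{rich} and Lemma~\ref{strong}(4), the isomorphisms between finite strong subsets of two $\omega$-saturated models form a back-and-forth system. It contains the empty map, so $T_\mu$ is complete. Passing to $\omega$-saturated elementary extensions, we see that isomorphisms between finite strong subsets of any models are elementary. In particular, all points that are free over a finite strong $A$ have the same type over $A$.

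By Lemma~\ref{newpoint}, there is therefore just one $1$-type over a model $M$ that is not realized in $M$. So every definable subset of $M$ is finite or cofinite, and $T_\mu$ is strongly minimal. The restriction of this type to a finite $A\leq M$ is the unique non-algebraic type over $A$, and it is the type of a free point. This proves the last assertion.

Finally, $T_\mu$ is $\aleph_1$-categorical because it is strongly minimal. Lindstr\"om's test \cite{Lin} says that a countable $\forall\exists$-theory with no finite models which is categorical in an infinite power is model complete.
\end{proof}

To tell the theories apart we use one family of good pairs.

\begin{example}\label{Zn}
For $n\geq 7$, let $Z_n$ have one block $\ell_i$ for each $i\in\mathbb Z/n\mathbb Z$. It consists of $i$, $i+1$, $i+3$, and $k-3$ further points that lie on no other block. There are no other points. The differences $\pm1,\pm2,\pm3$ are distinct modulo $n$, so $Z_n$ is linear. Each point lies on at most three blocks.

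Say that $\ell_i$ \emph{owns} $i$ and its $k-3$ further points. Each block owns $k-2$ points, and each point has one owner. So, for a configuration $X$ in a disjoint union of copies of $Z_n$, the value $\delta_X(X)$ is the number of points of $X$ whose owner is not a block of $X$. It is non-negative. Since $i+1\in\ell_i$, it is zero exactly when $X$ is a union of some of the copies, with all their blocks. In particular $Z_n$ is a good pair with empty base.
\end{example}

\begin{corollary}\label{many}
There are $2^{\aleph_0}$ distinct theories $T_\mu$. In each of them $\acl(\emptyset)$ is infinite.
\end{corollary}

\begin{proof}
Let $D$ be the disjoint union of $\mu(Z_n)$ copies of $Z_n$. By Example~\ref{Zn}, $D$ is linear and $\emptyset\leq D$. A forbidden flower with non-empty base has a point on at least four blocks, so it does not occur in $D$. The only good pairs with empty base in $D$ are the $\mu(Z_n)$ given copies. Hence $D\in\bK_\mu$, and by Corollary~\ref{rich} it embeds in a model of $T_\mu$.

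Thus $\mu(Z_n)$ is the largest number of disjoint copies of $Z_n$ in a model of $T_\mu$, and is determined by the theory. The $Z_n$ have different sizes, so the values $\mu(Z_n)\geq 3$ can be chosen independently. This gives $2^{\aleph_0}$ theories.

No point $a$ of a copy of $Z_n$ is free over $\emptyset$, since $\delta(Z_n)=0<\delta(a)$. By Theorem~\ref{sm} the copy lies in $\acl(\emptyset)$, and $n$ is arbitrary.
\end{proof}

\section{The Geometry and Further Context}\label{further}

\subsection{Flatness and its consequences}

We work in a large saturated model $M$ of $T_\mu$, and write $\dim$ for $\acl$-dimension.

\begin{lemma}\label{dim}
For finite $X\subseteq M$, we have $\icl(X)\subseteq\acl(X)$ and $\dim(X)=\delta(\icl(X))$. In particular $\dim(X)\leq\delta(X)$, with equality if $X\leq M$.
\end{lemma}

\begin{proof}
The set $\icl(X)$ is finite and invariant under the automorphisms fixing $X$, so it lies in $\acl(X)$. Build it from $\emptyset$ by the steps of Lemma~\ref{steps}, and apply Theorem~\ref{sm} at each step. Adding a free point raises both $\delta$ and $\dim$ by $1$. Attaching a good pair to $A$ changes neither: its petal $C$ has $\delta(C/A)=0$, so no point of $C$ is free over $A$. The last assertion follows from Lemma~\ref{strong}(4).
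\end{proof}

\begin{definition}
A pregeometry is \emph{flat} if, for all finite-dimensional closed sets $E_1,\dots,E_n$, writing $E_S=\bigcap_{i\in S}E_i$, we have
$$\dim(E_1\cup\dots\cup E_n)\leq\sum_{\emptyset\neq S\subseteq\{1,\dots,n\}}(-1)^{|S|+1}\dim(E_S).$$
A stable theory is \emph{CM-trivial} (see \cite{Hru,Pil95}) if $\Cb(c/A)\subseteq\acl^{\rm eq}(\Cb(c/B))$ whenever $c$ is a finite tuple, $A\subseteq B$ are algebraically closed in $M^{\rm eq}$, and $\acl^{\rm eq}(cA)\cap B=A$.
\end{definition}

The following general results are also the ones quoted in \cite{BP}.

\begin{fact}\label{general}
Let $T$ be strongly minimal.
\begin{enumerate}[(1)]
\item \textup{\cite[Lemma~14]{Hru}} If the pregeometry of a saturated model is flat, then $T$ interprets no infinite group.
\item \textup{\cite[Theorem~5.1.1]{Pil96}} If that pregeometry is non-trivial and locally modular, then $T$ interprets an infinite group.
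\item \textup{\cite[Lemma~1.6]{Pil98}} If $\acl(\emptyset)$ is infinite, then $T$ has weak elimination of imaginaries.
\end{enumerate}
\end{fact}

\begin{conclusion}\label{geometry}
For every $\mu\in\Uscr$, the pregeometry of $T_\mu$ is flat, non-trivial and not locally modular. The theory $T_\mu$ interprets no infinite group, has weak elimination of imaginaries, and is CM-trivial. In particular it is a counterexample to Zilber's conjecture.
\end{conclusion}

\begin{proof}
\emph{Flatness.} Given $E_1,\dots,E_n$, choose a finite $W\leq M$ containing a basis of each $E_S$. Put $W_i=W\cap E_i$ and $W_S=W\cap E_S$. By Lemma~\ref{dim}, $\icl(W_S)\subseteq W\cap E_S$. So $W_S\leq M$ and $\delta(W_S)=\dim(E_S)$. Let $e$ be the number of blocks contained in at least one $W_i$. Inclusion--exclusion, applied to points and to blocks, gives
$$\sum_{S\neq\emptyset}(-1)^{|S|+1}\delta(W_S)=\Bigl|\bigcup_i W_i\Bigr|-(k-2)e\geq\delta\Bigl(\bigcup_i W_i\Bigr)\geq\dim\Bigl(\bigcup_i E_i\Bigr).$$

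\emph{Non-triviality.} Let $a,b$ be independent, and let $c$ be a third point of their block. Each of $a,b,c$ is algebraic over the other two. So $c\in\acl(ab)$, while $c\notin\acl(a)\cup\acl(b)$.

By Fact~\ref{general} and Corollary~\ref{many}, $T_\mu$ interprets no infinite group, is not locally modular, and has weak elimination of imaginaries.

\emph{CM-triviality.} Let $c,A,B$ be as in the definition. Every imaginary is interalgebraic with a finite real tuple, so we may work with real elements. Let $A_0\subseteq A$ and $B_0\subseteq B$ be the algebraic closures of $\Cb(c/A)$ and $\Cb(c/B)$. They are finite-dimensional. Put
$$D=A_0\cap B_0,\qquad E_1=\acl(cB_0),\qquad E_2=\acl(A_0B_0),\qquad E_3=\acl(cA_0).$$
Since $c$ is independent from $B$ over $B_0$, we have $E_1\cap E_2=B_0$ and
$$\dim(E_1E_2E_3)=\dim(E_1E_2)=\dim(E_1)+\dim(E_2)-\dim(B_0).$$
Also $E_2\cap E_3\subseteq B\cap\acl(cA)=A$ and $A\cap E_3=A_0$. So $E_2\cap E_3=A_0$ and $E_1\cap E_2\cap E_3=D$. Flatness for these three sets now reads
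$$\dim(E_1\cap E_3)-\dim(D)\leq\dim(E_3)-\dim(A_0).$$
As $cD\subseteq E_1\cap E_3$, this gives $\dim(c/D)\leq\dim(c/A_0)=\dim(c/A)$. Hence $c$ is independent from $A$ over $D$, and $\Cb(c/A)\subseteq\acl^{\rm eq}(B_0)$.
\end{proof}

Together with Remark~\ref{translate}, this completes the proof of Theorem~\ref{main}.

\subsection{Comparison with the original construction}

Our functions $\mu$ count different configurations from those of \cite{BP}, and we do not claim that the individual theories coincide. The two remarks below, which play no part in the proof, relate the constructions. We write
$$\rho(Y)=|Y|-\sum_\ell(|\ell\cap Y|-2)$$
for the rank function of \cite{BP}. The sum is over the lines with at least three points in $Y$.

\begin{remark}
In our models the two rank functions give the same dimension. Clearly $\rho(Y)\leq\delta(Y)$. Let $Y^+$ be the union of $Y$ with the lines in the sum. Then
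$$\delta(Y^+)\leq|Y|+\sum_\ell\bigl(k-|\ell\cap Y|-(k-2)\bigr)=\rho(Y).$$
By Lemmas~\ref{strong}(4) and~\ref{dim}, $\dim(X)$ is therefore the least value of $\rho$ on a finite superset of $X$, exactly as in \cite{BP}.
\end{remark}

\begin{remark}
Definition~5.2 of \cite{BP}, in the arXiv version, allows any bound $\mu(B,C)\geq\rho(B)$. No proof can cover this whole range, because for $k\geq 9$ some of these functions do not give Steiner $k$-systems. In this remark, good pairs and $\mu$ have the meaning they have there.

Let $\beta$ be the good pair with non-collinear base $\{b,p,q\}$, new points $x,y,z$, and lines $bxy$, $pxz$, $qyz$. Put $\mu(\beta)=3$, allow lines of length $k$, and let $\mu$ be at least $14$ on all remaining types. Let $A$ have the $14$ points $p,q,x_i,y_i,z_i$ $(1\leq i\leq 4)$ and the non-trivial lines
$$\ell=\{x_1,y_1,\dots,x_4,y_4\},\qquad px_iz_i,\qquad qy_iz_i\qquad(1\leq i\leq 4).$$
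Then $\rho(A)=0$. Assign $p,x_2,x_3,z_4$, in order, to the lines $px_iz_i$. Assign $z_1,z_2,z_3,q$ to the lines $qy_iz_i$, and the other six points to $\ell$. Each line receives all but two of its points, and no point is used twice, so $\rho\geq 0$ on all subsets of $A$. Four disjoint copies of $\beta$ over a common base need $15$ points. Thus $A$ lies in the class defined by $\mu$, and it embeds in any generic model for that class.

Suppose $\ell$ has a ninth point $b$ in that model. Since $\rho(Ab)\geq 0$, no other line through two points of $A$ contains $b$. So there are four disjoint copies of $\beta$ over $\{b,p,q\}$, contrary to $\mu(\beta)=3$. Hence $\ell$ has only $8<k$ points. This affects only the admissible range of $\mu$, and not the existence theorem.
\end{remark}

\end{document}
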